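\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\capa}{cap}

\title{Tight Spectral Bounds for Matrix Scaling and Operator Scaling}
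\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the gradient flow for matrix and operator scaling on inputs that are $\eps$-nearly doubly balanced and have spectral gap $\lambda$. Kwok, Lau and Ramachandran proved linear convergence with rate $\lambda$ when $\lambda^2\gtrsim\eps\log m$, where $m$ is the smaller dimension. We prove linear convergence whenever $\lambda$ exceeds an explicit threshold slightly below $2\eps$, and we show that this threshold is exact. For $\lambda\ge3\eps$ the rate is at least $\lambda m^{-O(\eps/\lambda)}$, and the time to reach $\ell_2$-error $\eta$ is
\[
O\Big(\frac1\lambda\,\min\{m,\eps/\eta\}^{O(\eps/\lambda)}\log\frac\eps\eta\Big).
\]
Both bounds are optimal up to the implied constants, already for matrices. In particular, $\lambda\gtrsim\eps\log m$ is the correct condition for rate $\Omega(\lambda)$.

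The same upper bounds hold for the alternating (Sinkhorn) algorithm, which answers a question of Kwok, Lau and Ramachandran. We also bound the condition number of the scaling solution and the capacity in the whole range.
\end{abstract}

\section{Introduction}

Matrix scaling asks for positive multipliers for the rows and columns of a non-negative matrix that equalize the row sums and equalize the column sums. Operator scaling, introduced by Gurvits~\cite{Gur}, is its noncommutative version. An \emph{operator} is a tuple $\A=(A_1,\dots,A_k)$ of real $m\times n$ matrices, and its \emph{size} is $s=s(\A)=\sum_i\norm{A_i}_F^2$. Its \emph{error matrices} are
\[
E=sI_m-m\sum_{i}A_iA_i^*\qquad\text{and}\qquad F=sI_n-n\sum_iA_i^*A_i .
\]
We say that $\A$ is \emph{$\eps$-nearly doubly balanced} if $\norm{E}_\op,\norm{F}_\op\le\eps s$, and \emph{doubly balanced} if $E=0$ and $F=0$. A \emph{scaling} of $\A$ is an operator $L\A R=(LA_1R,\dots,LA_kR)$ with $L$ and $R$ invertible. The task is to find a doubly balanced scaling. A non-negative matrix $B$ is encoded by the operator $(\sqrt{B_{ab}}\,e_ae_b^*)_{a,b}$.

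Throughout the paper $2\le m\le n$ and $0<\eps\le1/2$, and logarithms are natural. We normalize the input to have size one. For other sizes, replace the time $t$ by $s(\A)\,t$.

\subsection{Alternating Algorithm and Gradient Flow}

The \emph{alternating algorithm}~\cite{Sin,Gur} corrects one side at a time. Its odd and even steps are, respectively,
\[
A_i\gets\Big(m\sum_jA_jA_j^*\Big)^{-1/2}A_i\qquad\text{and}\qquad A_i\gets A_i\Big(n\sum_jA_j^*A_j\Big)^{-1/2}.
\]
The \emph{gradient flow}~\cite{KLLR,KLR} corrects both sides continuously. It is the equation $\frac{d}{dt}A_i=EA_i+A_iF$, which is steepest descent for
\[
\Delta=\frac1m\norm{E}_F^2+\frac1n\norm{F}_F^2 .
\]
A superscript $(t)$ denotes the value at time $t$, and we call $\sqrt\Delta/s$ the \emph{relative $\ell_2$-error}. On general inputs, the guarantees for both methods are polynomial in the inverse of the accuracy~\cite{GGOW,KLLR}.

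\subsection{Previous Results}

Kwok, Lau and Ramachandran showed that the flow is much faster under the following condition.

\begin{definition}[Spectral Gap~\cite{KLR}]
For $0<\lambda\le1$, the operator $\A$ has a \emph{$\lambda$-spectral gap} if the second largest singular value of $\sum_iA_i\otimes A_i$ is at most $(1-\lambda)s/\sqrt{mn}$. For a matrix $B$ this reads $\sigma_2(B)\le(1-\lambda)s/\sqrt{mn}$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.5]{KLR}}]\label{t:KLR}
Let $\A$ be $\eps$-nearly doubly balanced, with size one and a $\lambda$-spectral gap. If $\lambda^2\ge C\eps\log m$ for a large constant $C$, then $\Delta^{(t)}\le\Delta^{(0)}e^{-\lambda t}$ for all $t\ge0$.
\end{theorem}

This analysis underlies sample complexity bounds for Tyler's estimator~\cite{FM} and for the matrix normal model~\cite{FORW}. We know of three later works that relax its hypothesis.

Ramachandran's thesis~\cite{Ram} works with strong convexity. For matrices it needs only a hypothesis of the form $\lambda\gtrsim\eps\log m$. It also carries bounds on the scaling solution over to noncommutative problems by diagonalizing the solution.

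Lau and Ramachandran~\cite{LR} remove the logarithm, and need only $\lambda^2\gtrsim\eps$, when the spectral gap is replaced by the stronger property of $\infty$-expansion.

He~\cite{He} considers square row-stochastic matrices whose column sums are within a factor $K$ of each other. He proves that a doubly stochastic scaling with polynomially bounded multipliers exists if a normalized second singular value is less than $K^{-1/2}$, and that this inequality must be strict. His iteration bound for Sinkhorn's algorithm is in terms of the spectral gap of the limit.

For the convergence of the flow on general operators under the spectral gap condition, we are not aware of a hypothesis weaker than that of Theorem~\ref{t:KLR}.

\subsection{Contributions}

We find the exact range of $(\eps,\lambda)$ that guarantees linear convergence, and the order of the worst-case rate.

\subsubsection*{Linear Convergence}

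Define
\[
\lambda_*(\eps):=1+\eps-\sqrt{(1-\eps)^2+\eps^2},\qquad\text{so that}\qquad \tfrac32\eps\le\lambda_*(\eps)<2\eps .
\]

\begin{theorem}[Linear Convergence]\label{t:main}
There is an absolute constant $C$ with the following property. Let $\A$ be $\eps$-nearly doubly balanced, with size one and a $\lambda$-spectral gap. Suppose $\lambda>\lambda_*(\eps)$, and put $\delta=1-\lambda_*(\eps)/\lambda$. Then $\A$ has a doubly balanced scaling, and for every $0<\eta\le\eps/2$ the gradient flow satisfies the following.
\begin{enumerate}
\item For all $t\ge0$, $\ \Delta^{(t)}\le\Delta^{(0)}\exp\big(-4\lambda\,(m/\delta)^{-C\eps/\lambda}\,t\big)$.
\item The relative $\ell_2$-error is at most $\eta$ for all $\displaystyle t\ge\frac C\lambda\Big(\frac{\min\{m,\eps/\eta\}}{\delta}\Big)^{C\eps/\lambda}\log\frac\eps\eta$.
\item The operator $\A^{(t)}$ is $\eta$-nearly doubly balanced for all $\displaystyle t\ge\frac C\lambda\Big(\frac m\delta\Big)^{C\eps/\lambda}\log\frac{m\eps}\eta$.
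\end{enumerate}
\end{theorem}

The parameter $\delta$ matters only near the threshold, since $\delta\ge1/3$ when $\lambda\ge3\eps$. Part~(1) gives the conclusion of Theorem~\ref{t:KLR} under the hypothesis $\lambda\ge C'\eps\log m$. Part~(2) includes a bound that is independent of the dimension.

\subsubsection*{Tightness}

\begin{theorem}[Tightness]\label{t:tight}\leavevmode
\begin{enumerate}
\item For every $\eps$, there is an $\eps$-nearly doubly balanced $2\times2$ matrix of size one with a $\lambda_*(\eps)$-spectral gap that has no doubly balanced scaling. Its flow has $\Delta^{(t)}=2\eps^2/(1+4\eps t)^2$.
\item There is an absolute constant $c>0$ with the following property. Let $0<\eps\le\lambda\le c$, $m\ge2$ and $0<\eta\le\eps/2$. Then some $\eps$-nearly doubly balanced square matrix of size one, with at most $m$ rows and a $\lambda$-spectral gap, has relative $\ell_2$-error greater than $\eta$ at all times
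\[
t\le\frac c\lambda\,\min\{m,\eps/\eta\}^{c\eps/\lambda}\log\frac\eps\eta .
\]
\end{enumerate}
\end{theorem}

Thus Theorem~\ref{t:main}(2) is optimal in all four parameters when $3\eps\le\lambda\le c$. Letting $\eta\to0$ shows that the worst-case linear rate in this range is $\lambda m^{-\Theta(\eps/\lambda)}$ up to a constant factor. So the square in Theorem~\ref{t:KLR} can be removed, but the logarithm cannot.

An $\eta$-nearly doubly balanced operator has relative $\ell_2$-error at most $\sqrt2\eta$, so Theorem~\ref{t:main}(3) is also optimal for $\eta\le\eps/(2m)$. We do not determine the best constants in the exponents, the best dependence on $\delta$, or the best form of part~(3) for larger $\eta$.

\subsubsection*{Alternating Algorithm}

The discrete algorithm in~\cite{KLR} uses steps of length $\Theta((m+n)^{-2})$, and that paper asks whether the alternating algorithm is as fast as the flow. It satisfies the same bounds.

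\begin{theorem}[Alternating Algorithm]\label{t:sinkhorn}
Under the assumptions of Theorem~\ref{t:main}, parts (2) and (3) hold for the alternating algorithm, with $t$ the number of steps.
\end{theorem}

\subsubsection*{Condition Number and Operator Capacity}

Let $\kappa(L)=\sigma_{\max}(L)/\sigma_{\min}(L)$. The \emph{capacity}~\cite{Gur} of $\A$ is
\[
\capa(\A)=\inf_{Y\succ0}\frac{m\det(\sum_iA_iYA_i^*)^{1/m}}{\det(Y)^{1/n}}.
\]

\begin{theorem}[Condition Number and Capacity]\label{t:static}
Under the assumptions of Theorem~\ref{t:main}, a doubly balanced scaling $L\A R$ exists, and every such scaling has
\[
\kappa(L),\kappa(R)\le(m/\delta)^{O(\eps/\lambda)}.
\]
Moreover, $\displaystyle\capa(\A)\ge\exp\Big(-\frac{5\eps^2}{\lambda}\log\frac{15}\delta\Big)$.
\end{theorem}

Bounds of these orders were proved in~\cite[Theorems 1.7 and 1.8]{KLR} for $\lambda^2\ge C\eps\log m$. The applications given there extend accordingly. For example, the inequality $\operatorname{per}(B)\ge e^{-n}(\capa(B)/n)^n$ from~\cite[Section 4.1.6]{KLR} now gives
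\[
\operatorname{per}(B)\ge\exp\big(-n(1+20\eps^2/\lambda)\big)
\]
for every $\eps$-nearly doubly balanced $n\times n$ matrix of size $n$ with spectral gap $\lambda\ge3\eps$.

\subsection{Techniques}

\subsubsection{Comparison with Previous Techniques}

The proof in~\cite{KLR} tracks the second singular value additively. A scaling at distance $\zeta$ from the identity moves it by $O(\zeta)$, and along the flow $\zeta=O(\eps\log m/\lambda)$. Requiring $\zeta\ll\lambda$ produces the square in Theorem~\ref{t:KLR}.

We track a Poincar\'e constant instead, and show that it changes multiplicatively. For matrices this is the usual comparison of Dirichlet forms~\cite{HS}, and it is the source of the improvement in~\cite{Ram}. For operators, a scaling conjugates the test matrices and destroys their symmetry. Our starting point is that the spectral gap gives a Poincar\'e inequality for all test matrices, symmetric or not, and this class is closed under conjugation.

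\subsubsection{Outline of the Analysis}

When $\lambda$ is comparable to $\eps$, the solution may be far from the identity, and we bound it without reference to the flow. We diagonalize it, as in~\cite{Ram}, and bound the product of a positive and a negative moment of its singular values. A product of this kind serves as a potential function in~\cite{He}. For large $\lambda/\eps$ we use exponential test functions, as in the derivation of concentration from a Poincar\'e inequality~\cite{AS}. Near the threshold we use the reverse Cauchy--Schwarz inequality, which yields $\lambda_*(\eps)$ exactly.

Both algorithms preserve the positive semidefinite order, so a bound on the solution controls the whole trajectory. This principle is familiar from the use of Hilbert's and Thompson's metrics for Sinkhorn's algorithm~\cite{FL,GP} and for Riccati equations~\cite{GQ}. For the dimension-free bound, we truncate the scaling and obtain a weak Poincar\'e inequality in the sense of~\cite{Lig,RW}.

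\subsection{Organization}

Section~\ref{s:prelim} fixes notation and lists the known results that we use. Section~\ref{s:analysis} proves Theorems~\ref{t:static}, \ref{t:main} and~\ref{t:sinkhorn}, in that order. Section~\ref{s:tight} proves Theorem~\ref{t:tight}.

\section{Preliminaries}\label{s:prelim}

\subsection{Normalized Maps and Dirichlet Forms}

For $d\times d$ real matrices we write $\tau(X)=\tr(X)/d$, $\inner{X}{X'}=\tau(X^*X')$ and $\norm{X}^2=\inner XX$. Vectors are identified with diagonal matrices, so their norms are normalized too. An operator $\A$ defines two positive maps
\[
T(Y)=m\sum_iA_iYA_i^*\qquad\text{and}\qquad T^\dagger(X)=n\sum_iA_i^*XA_i,
\]
which are adjoint for these inner products. We call $T(I)$ and $T^\dagger(I)$ the \emph{marginals} of $\A$. In this notation $\Delta=\norm E^2+\norm F^2$, and the spectral gap condition is $\sigma_2(T)\le(1-\lambda)s$.

A \emph{pair} is $Z=(X,Y)\in\R^{m\times m}\times\R^{n\times n}$, where $X$ and $Y$ need not be symmetric. We put $\norm Z^2=\norm X^2+\norm Y^2$, $\norm Z_\op=\max\{\norm X_\op,\norm Y_\op\}$ and $\one=(I_m,I_n)$.

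\begin{definition}[Poincar\'e Constant]
For a pair $Z=(X,Y)$, let
\[
\cE_\A(Z)=\sum_i\norm{XA_i-A_iY}_F^2\qquad\text{and}\qquad\Var(Z)=\min_{c\in\R}\norm{Z-c\one}^2 .
\]
The \emph{Poincar\'e constant} $\gamma(\A)$ is the largest $\gamma$ such that $\cE_\A(Z)\ge\gamma\Var(Z)$ for all pairs $Z$.
\end{definition}

\subsection{Known Results on the Flow and the Capacity}

\begin{fact}[{\cite[Lemmas 3.4.2 and 3.4.3]{KLLR}, \cite[Proposition 3.2]{KLR}}]\label{f:flow}
Along the flow, $\frac d{dt}s=-2\Delta$ and $\frac d{dt}\Delta=-4\sum_i\norm{EA_i+A_iF}_F^2$. If the input has size one and is $\eps$-nearly doubly balanced, then $\norm{E^{(t)}}_\op,\norm{F^{(t)}}_\op\le1+\eps-s^{(t)}$.
\end{fact}

Such an input has $\Delta^{(0)}\le2\eps^2$. Since $E$ and $F$ are traceless,
\begin{equation}\label{e:Delta}
-\frac d{dt}\Delta=4\,\cE_{\A^{(t)}}(E,-F)\qquad\text{and}\qquad\Var(E,-F)=\Delta .
\end{equation}

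\begin{fact}[\cite{Gur,GGOW,KLLR}]\label{f:cap}
We have $\capa(\A)\le s(\A)$, with equality if $\A$ is doubly balanced. Also, $\capa(L\A R)=|\det L|^{2/m}|\det R|^{2/n}\capa(\A)$.
\end{fact}

The flow has the form $\A^{(t)}=L\A R$, where $\frac d{dt}L=EL$ and $\frac d{dt}R=RF$, starting from the identity. Both determinants stay equal to one, so $s^{(t)}\ge\capa(\A)$ for all $t$.

\subsection{Diagonal Form of a Scaling}\label{ss:diagonal}

Multiplying an operator by orthogonal matrices on both sides does not change its size, spectral gap, Poincar\'e constant or capacity, or the spectra of its marginals. When we study a single scaling $\A'=L\A R$, the singular value decomposition therefore allows us to assume that
\[
L=\diag(e^{x_a/2})_{a\le m}\qquad\text{and}\qquad R=\diag(e^{-y_b/2})_{b\le n}.
\]
In these bases, define
\[
B_{ab}=\sum_i(A_i)_{ab}^2,\qquad d_{ab}=x_a-y_b,\qquad r_a=m\sum_bB_{ab},\qquad c_b=n\sum_aB_{ab}.
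\]
The numbers $r_a$ and $c_b$ are the diagonal entries of the marginals of $\A$. The diagonal entries $r'_a$ and $c'_b$ for $\A'$ come in the same way from $B_{ab}e^{d_{ab}}$. For vectors $f$ and $g$,
\[
\inner f{T(g)}=\sum_{a,b}B_{ab}f_ag_b\qquad\text{and}\qquad\cE_\A(f,g)=\sum_{a,b}B_{ab}(f_a-g_b)^2 .
\]

For $p\in\R$, let $Z_p$ be the diagonal pair $(e^{px},e^{py})$. Adding one constant to all $x_a$ and $y_b$ changes neither $\A'$ nor the product $\norm{Z_p}\norm{Z_{-p}}$. So for any given $p$ we may assume that $\norm{Z_p}=\norm{Z_{-p}}$.

\section{Spectral Analysis of Operator Scaling}\label{s:analysis}

\subsection{Overview}

In this section $\A$ satisfies the assumptions of Theorem~\ref{t:main}, and
\[
\Lambda:=(m/\delta)^{\eps/\lambda}.
\]
By~\eqref{e:Delta}, linear convergence follows from a lower bound on $\gamma(\A^{(t)})$. Section~\ref{ss:poincare} reduces this to a bound on condition numbers. That bound is proved for the solution in Sections~\ref{ss:moments} and~\ref{ss:static}, and for the trajectories in Section~\ref{ss:trajectory}. Section~\ref{ss:weak} gives the dimension-free inequality. The last two subsections analyze the two algorithms.

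\subsection{Stability of the Poincar\'e Constant}\label{ss:poincare}

We use the spectral gap only through the quadratic form
\[
q(Z)=2\inner X{T(Y)}-(1-\lambda)\norm Z^2 .
\]
The nonzero eigenvalues of the form $2\inner X{T(Y)}$ are of the form $\pm\sigma_j(T)$. Hence $q$ has at most one positive eigenvalue, and it is not positive definite on any two-dimensional subspace. For the associated symmetric bilinear form, this gives
\begin{equation}\label{e:reverse}
q(Z,Z')^2\ge q(Z)\,q(Z')\qquad\text{whenever }q(Z)>0 .
\end{equation}

\begin{lemma}\label{l:poincare}
$\gamma(\A)\ge\lambda-\eps$.
\end{lemma}

\begin{proof}
Expanding the square,
\[
\cE_\A(Z)=\tau\big(X^*X\,T(I)\big)+\tau\big(YY^*\,T^\dagger(I)\big)-2\inner X{T(Y)}\ge(\lambda-\eps)\norm Z^2-q(Z).
\]
Suppose $Z$ is not a multiple of $\one$. Since $q(\one)=2\lambda>0$, there is a $c$ with $q(Z-c\one)\le0$. Then $\cE_\A(Z)=\cE_\A(Z-c\one)\ge(\lambda-\eps)\Var(Z)$.
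\end{proof}

\begin{lemma}\label{l:stable}
Let $\A'=L\A R$ and $\kappa=\max\{\kappa(L),\kappa(R)\}$. Then
\[
\gamma(\A')\ \ge\ \sigma_{\min}(L)^2\sigma_{\min}(R)^2\,\kappa^{-2}\,\gamma(\A)\ \ge\ s(\A')\,\kappa^{-6}\,\gamma(\A).
\]
\end{lemma}

\begin{proof}
Given $Z=(X,Y)$, let $\tilde Z=(\tilde X,\tilde Y)=(L^{-1}XL,\,RYR^{-1})$. Then
\[
XA'_i-A'_iY=L(\tilde XA_i-A_i\tilde Y)R,
\]
so $\cE_{\A'}(Z)\ge\sigma_{\min}(L)^2\sigma_{\min}(R)^2\,\gamma(\A)\Var(\tilde Z)$. Conjugation fixes $\one$, so $\norm{Z-c\one}\le\kappa\norm{\tilde Z-c\one}$ for every $c$. This proves the first inequality. The second follows from $s(\A')\le\sigma_{\max}(L)^2\sigma_{\max}(R)^2$.
\end{proof}

\subsection{Bounding the Moments of a Scaling}\label{ss:moments}

Call a scaling $\A'$ of $\A$ \emph{$\beta$-close} if, in the diagonal form of Section~\ref{ss:diagonal}, $|r'_a-r_a|\le\beta$ and $|c'_b-c_b|\le\beta$ for all $a,b$. This holds with $\beta=\eps+\eps'$ if the marginals of $\A'$ have their spectra in $[1-\eps',1+\eps']$.

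For a $\beta$-close scaling and any function $g:\R\to\R$,
\begin{equation}\label{e:test}
\begin{split}
\sum_{a,b}B_{ab}(e^{d_{ab}}-1)\big(g(x_a)-g(y_b)\big)
&=\frac1m\sum_a(r'_a-r_a)g(x_a)-\frac1n\sum_b(c'_b-c_b)g(y_b)\\
&\le\beta\big(\tau|g(x)|+\tau|g(y)|\big).
\end{split}
\end{equation}
We combine this with a scalar inequality. For $p\ge1$ and real $x,y$,
\begin{equation}\label{e:scalar}
(e^{\pm px}-e^{\pm py})^2=\tanh\Big(\frac{p|x-y|}2\Big)\,|e^{\pm2px}-e^{\pm2py}|\le p\,|e^{x-y}-1|\,|e^{\pm2px}-e^{\pm2py}| .
\end{equation}
Here we used $\tanh(pt)\le p\tanh t$ for $t\ge0$, and $\tanh(|d|/2)=|e^d-1|/(e^d+1)$.

\begin{lemma}\label{l:moment}
Let $\A'$ be a $\beta$-close scaling, and suppose $p:=(\lambda-\eps)/(4\beta)\ge1$. Then $\norm{Z_p}\norm{Z_{-p}}\le4$.
\end{lemma}

\begin{proof}
Apply~\eqref{e:scalar} and then~\eqref{e:test} with the increasing function $g(w)=\pm e^{\pm2pw}$. This gives $\cE_\A(Z_{\pm p})\le p\beta\norm{Z_{\pm p}}^2$. By Lemma~\ref{l:poincare}, $\Var(Z_{\pm p})\le\frac14\norm{Z_{\pm p}}^2$.

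Both pairs have positive inner product with $\one$, so each makes an angle of at most $\pi/6$ with $\one$. The angle between them is then at most $\pi/3$. Hence $2=\inner{Z_p}{Z_{-p}}\ge\frac12\norm{Z_p}\norm{Z_{-p}}$.
\end{proof}

For a doubly balanced scaling, Lemma~\ref{l:moment} requires $\lambda\ge5\eps$. The next lemma works down to the threshold.

\begin{lemma}\label{l:critical}
If the scaling $\A'$ is doubly balanced with size one, then $\norm{Z_1}\norm{Z_{-1}}\le15/\delta$.
\end{lemma}

\begin{proof}
Put $u=e^x$, $v=e^y$, $P=\norm v$ and $Q=\norm{u^{-1}}$. The equations $r'_a=c'_b=1$ read
\[
m\sum_b\frac{B_{ab}}{v_b}=\frac1{u_a}\qquad\text{and}\qquad n\sum_aB_{ab}u_a=v_b .
\]
They imply
\[
\sum_{a,b}B_{ab}u_av_b=P^2,\qquad\sum_{a,b}\frac{B_{ab}}{u_av_b}=Q^2,\qquad\sum_{a,b}B_{ab}\frac{u_a}{v_b}=1 .
\]
Let $G=\sum_{a,b}B_{ab}v_b/u_a$. Then $G\ge1$ by Cauchy--Schwarz. We bound $G$ from above using near balance, and from below using the spectral gap.

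\emph{Upper bound.} By Cauchy--Schwarz, $r_a^2\le u_a^{-1}\,m\sum_bB_{ab}v_b$. Multiplying by $u_a^2/m$ and summing gives $\frac1m\sum_ar_a^2u_a^2\le P^2$. Since $r_a\ge1-\eps$, we get $\norm u\le P/(1-\eps)$ and $\sum_{a,b}B_{ab}u_a^2\le P^2/(1-\eps)$. Since $c_b\le1+\eps$, we get $\sum_{a,b}B_{ab}v_b^2\le(1+\eps)P^2$. Therefore
\[
\sum_{a,b}B_{ab}\big((1-\eps)u_a-v_b\big)^2\le\big((1-\eps)-2(1-\eps)+(1+\eps)\big)P^2=2\eps P^2 .
\]
Now exchange rows with columns, and $(u,v)$ with $(v^{-1},u^{-1})$. The same argument gives $\norm{v^{-1}}\le Q/(1-\eps)$ and $\sum_{a,b}B_{ab}((1-\eps)v_b^{-1}-u_a^{-1})^2\le2\eps Q^2$. By Cauchy--Schwarz again,
\[
G-1+\eps^2=\sum_{a,b}B_{ab}\big((1-\eps)u_a-v_b\big)\Big(\frac{1-\eps}{v_b}-\frac1{u_a}\Big)\le2\eps PQ .
\]

\emph{Lower bound.} Let $\sigma=1-\lambda$, $\sigma_*=1-\lambda_*(\eps)$ and $\alpha=\sigma_*+2\eps$. The definition of $\lambda_*$ gives
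\[
\alpha\sigma_*=(1-\eps)^2,\qquad\alpha-\sigma=2\eps+\delta\lambda,\qquad1\le\alpha\le1+\eps/2 .
\]
Consider the pairs $Z=(\alpha u,v)$ and $Z'=(u^{-1},\alpha v^{-1})$. Since $\sigma<\sigma_*$,
\[
q(Z)\ge\Big(2\alpha-\frac{\sigma\alpha^2}{(1-\eps)^2}-\sigma\Big)P^2\ge(\alpha-\sigma)P^2 .
\]
In the same way $q(Z')\ge(\alpha-\sigma)Q^2$. Also $q(Z,Z')=\alpha^2+G-2\sigma\alpha$, which is non-negative because $G\ge1$. By~\eqref{e:reverse} and the upper bound on $G$,
\[
(2\eps+\delta\lambda)PQ\le q(Z,Z')\le(\alpha-1)^2+2\lambda\alpha+2\eps PQ\le3\lambda+2\eps PQ .
\]
Thus $PQ\le3/\delta$. The lemma follows from $\norm{Z_1}^2\le5P^2$ and $\norm{Z_{-1}}^2\le5Q^2$.
\end{proof}

\subsection{Scaling Solutions, Condition Number and Capacity}\label{ss:static}

\begin{proof}[Proof of Theorem~\ref{t:static}]
\emph{Existence.} For small $\theta>0$, let $\A_\theta$ consist of the matrices $\sqrt{1-\theta}\,A_i$ and all the matrices $\sqrt{\theta/(mn)}\,e_ae_b^*$. Its map is $(1-\theta)T+\theta\,\tau(\cdot)I$. So it has size one, is $\eps$-nearly doubly balanced, and has a $(1-\theta)\lambda$-spectral gap.

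Since $s(L\A_\theta R)\ge\theta\norm L^2\norm R^2$, the size attains a minimum on the set $\det L=\det R=1$. The first-order conditions say that the minimizer is doubly balanced. Multiply $L$ and $R$ by scalars so that it has size one and $\sigma_{\max}(L)=1$. Then
\begin{equation}\label{e:size}
\sigma_{\min}(L)\sigma_{\min}(R)\le1\le\sigma_{\max}(L)\sigma_{\max}(R).
\end{equation}
By Lemma~\ref{l:critical} applied to $\A_\theta$, both $\kappa(L)$ and $\kappa(R)$ stay bounded as $\theta\to0$. With~\eqref{e:size}, this shows that a subsequence converges to a pair of invertible matrices. The limit gives a doubly balanced scaling of $\A$.

\emph{Condition number.} Let $L\A R$ be any doubly balanced scaling, normalized to size one and put in diagonal form. If $\lambda\ge5\eps$, use Lemma~\ref{l:moment} with $\beta=\eps$. Otherwise use Lemma~\ref{l:critical} and take $p=1$. In both cases we obtain $p\ge\lambda/(5\eps)$ such that, after a shift,
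\[
\norm{Z_p}^2=\norm{Z_{-p}}^2\le15/\delta .
\]
Hence $e^{2p|x_a|}\le15m/\delta$ for every $a$, and $\kappa(L)\le(15m/\delta)^{1/(2p)}\le\Lambda^{O(1)}$. The equation $e^{y_b}=n\sum_aB_{ab}e^{x_a}$ gives
\[
\kappa(R)^2\le\frac{1+\eps}{1-\eps}\,\kappa(L)^2\le e^{3\eps}\kappa(L)^2\le\Lambda^{O(1)} .
\]

\emph{Capacity.} By Fact~\ref{f:cap} and $r'_a=c'_b=1$,
\[
-\log\capa(\A)=\tau(x)-\tau(y)=\sum_{a,b}B_{ab}e^{d_{ab}}d_{ab}.
\]
Also $\sum_{a,b}B_{ab}d_{ab}\le\sum_{a,b}B_{ab}(e^{d_{ab}}-1)=0$. So~\eqref{e:test} with $g(w)=w$ shows that $-\log\capa(\A)\le\eps(\tau|x|+\tau|y|)$. By Jensen's inequality,
\[
\exp\big(p(\tau|x|+\tau|y|)\big)\le\tfrac12\big(\norm{Z_p}^2+\norm{Z_{-p}}^2\big)\le15/\delta .
\]
The capacity bound follows from $p\ge\lambda/(5\eps)$.
\end{proof}

From now on we write $\ell=-\log\capa(\A)$. We have shown that
\begin{equation}\label{e:ell}
\ell\le\frac{5\eps^2}\lambda\log\frac{15}\delta=O(\eps\log\Lambda)\qquad\text{and}\qquad s^{(t)}\ge e^{-\ell}\ge\Lambda^{-O(1)} .
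\end{equation}

\subsection{Condition Numbers along the Trajectory}\label{ss:trajectory}

\begin{proposition}\label{p:trajectory}
Every operator $\A'$ reached by the gradient flow or by the alternating algorithm is a scaling of $\A$ by matrices of condition number at most $\Lambda^{O(1)}$. Consequently $\gamma(\A')\ge\lambda\Lambda^{-O(1)}$.
\end{proposition}

\begin{proof}
Let $\bar\A=\bar L\A\bar R$ be doubly balanced with size one. Its maps $\bar T$ and $\bar T^\dagger$ are positive and send $I$ to $I$. Let $K=\max\{\kappa(\bar L),\kappa(\bar R)\}\le\Lambda^{O(1)}$. We may assume that $\sigma_{\max}(\bar L)=\sigma_{\max}(\bar R)$. By~\eqref{e:size}, all singular values of $\bar L$ and $\bar R$ then lie in $[K^{-1},K]$.

Write the current operator as $L\bar\A R$, starting from $L=\bar L^{-1}$ and $R=\bar R^{-1}$. Put $U=(L^*L)^{-1}$ and $V=(RR^*)^{-1}$. Initially their spectra lie in $[K^{-2},K^2]$. The current marginals are $L\bar T(V^{-1})L^*$ and $R^*\bar T^\dagger(U^{-1})R$.

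A step of the alternating algorithm sets $U\gets\bar T(V^{-1})$ or $V\gets\bar T^\dagger(U^{-1})$. So the spectra remain in $[K^{-2},K^2]$.

For the flow, the equations $\frac d{dt}L=EL$ and $\frac d{dt}R=RF$ give
\[
\frac d{dt}U=2\big(\bar T(V^{-1})-sU\big)\qquad\text{and}\qquad\frac d{dt}V=2\big(\bar T^\dagger(U^{-1})-sV\big).
\]
Let $w=\exp(2\int_0^ts)$, $\hat U=wU$ and $\hat V=wV$. Then
\[
\frac d{dt}\hat U=2w^2\,\bar T(\hat V^{-1})\qquad\text{and}\qquad\frac d{dt}\hat V=2w^2\,\bar T^\dagger(\hat U^{-1}).
\]
Let $\varphi$ solve $\dot\varphi=2w^2/\varphi$ with $\varphi(0)=1$, and fix $K'>K^2$. As long as the spectra of $\hat U$ and $\hat V$ lie in $[\varphi/K',K'\varphi]$, the spectra of their derivatives lie in $[\dot\varphi/K',K'\dot\varphi]$. During this time $K'\varphi I-\hat U$ and $\hat U-(\varphi/K')I$ are non-decreasing in the semidefinite order, and the same is true for $\hat V$. These four matrices are positive definite initially, so they remain so for all time. Letting $K'\to K^2$ gives $\kappa(U),\kappa(V)\le K^4$.

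In both cases $\kappa(L),\kappa(R)\le K^2$, and so $\kappa(L\bar L),\kappa(\bar RR)\le K^3$. Lemmas~\ref{l:poincare} and~\ref{l:stable} give $\gamma(\A')\ge s(\A')K^{-18}(\lambda-\eps)$. Here $s(\A')\ge\Lambda^{-O(1)}$ by~\eqref{e:ell} for the flow, and $s(\A')=1$ for the alternating algorithm. Finally, $1-\eps/\lambda\ge e^{-3\eps/\lambda}\ge\Lambda^{-5}$ because $\eps/\lambda\le2/3$.
\end{proof}

\subsection{A Dimension-Free Inequality}\label{ss:weak}

The dependence on $m$ comes from the extreme singular values of the scaling matrices. Lemma~\ref{l:moment} shows that there are few of these. For a bounded test pair, we can truncate them at small cost.

\begin{lemma}\label{l:weak}
Let $\A'$ be a $\beta$-close scaling, let $\gamma=\lambda-\eps$, and suppose $p:=\gamma/(4\beta)\ge4$. Then every pair with $\norm Z_\op\le M$ satisfies
\[
\cE_{\A'}(Z)\ge\frac\gamma2\,\Big(\frac{\Var(Z)}{2M^2}\Big)^{4/p}\Var(Z).
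\]
\end{lemma}

\begin{proof}
We work in diagonal form, which only conjugates $Z$ by orthogonal matrices. By Lemma~\ref{l:moment} we may assume that $\norm{Z_{\pm p}}^2\le4$. For $h\ge0$, let $x^h$ and $y^h$ be obtained by moving each entry of $x$ and $y$ to the nearest point of $[-h,h]$. Let $\A''$ be the corresponding scaling of $\A$. The first inequality in Lemma~\ref{l:stable} gives $\gamma(\A'')\ge\gamma e^{-4h}$.

The number $d'=x^h_a-y^h_b$ lies between $0$ and $d=d_{ab}$. Applying Cauchy--Schwarz to $\frac12\int_{d'}^de^{t/2}\,dt$ gives
\[
(e^{d/2}-e^{d'/2})^2\le\tfrac14(e^d-e^{d'})(d-d')\le\tfrac14(e^d-1)(d-d').
\]
Now $d-d'=g(x_a)-g(y_b)$ for $g(w)=\operatorname{sign}(w)\max\{|w|-h,0\}$, and $|g(w)|\le e^{2p(|w|-h)}/(2p)$. By~\eqref{e:test},
\[
\sum_i\norm{A'_i-A''_i}_F^2\le\frac\beta4\cdot\frac{e^{-2ph}}{2p}\big(\norm{Z_p}^2+\norm{Z_{-p}}^2\big)\le\frac{\gamma e^{-2ph}}{4p^2}.
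\]
The triangle inequality then gives
\[
\sqrt{\cE_{\A'}(Z)}\ge\sqrt{\cE_{\A''}(Z)}-2M\Big(\sum_i\norm{A'_i-A''_i}_F^2\Big)^{1/2}
\ge\sqrt\gamma\Big(e^{-2h}\sqrt{\Var(Z)}-\frac{Me^{-ph}}p\Big).
\]
Let $\nu=\Var(Z)/(2M^2)\le1$. We may assume $\nu>0$. Choose $h$ so that $e^{-(p-2)h}=\sqrt\nu$. The right-hand side becomes $\big(1-\frac1{\sqrt2p}\big)e^{-2h}\sqrt{\gamma\Var(Z)}$. For $p\ge4$ we have $\big(1-\frac1{\sqrt2p}\big)^2\ge\frac12$ and $e^{-4h}=\nu^{2/(p-2)}\ge\nu^{4/p}$, which proves the lemma.
\end{proof}

Taking $\beta=5\eps$ and $M=4\eps$ gives the form that we use.

\begin{corollary}\label{c:weak}
Let $\lambda\ge100\eps$ and $0<\eta\le\eps/2$. Let $\A'$ be a scaling of $\A$ whose marginals have their spectra in $[1-4\eps,1+4\eps]$. If $\norm Z_\op\le4\eps$ and $\Var(Z)\ge\eta^2/4$, then
\[
\cE_{\A'}(Z)\ge\frac\lambda4\,(\eps/\eta)^{-O(\eps/\lambda)}\Var(Z).
\]
\end{corollary}

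\subsection{Linear Convergence of the Gradient Flow}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Existence is part of Theorem~\ref{t:static}. By~\eqref{e:Delta} and Proposition~\ref{p:trajectory}, $-\frac d{dt}\Delta\ge4\lambda\Lambda^{-O(1)}\Delta$ at all times. This proves part~(1).

\emph{Part (2).} Let $\rho=\eps/\eta\ge2$. As $\Delta$ is non-increasing, it suffices to reach $\Delta\le\eta^2e^{-2\ell}$. By part~(1) and~\eqref{e:ell}, this takes time $O(\lambda^{-1}\Lambda^{O(1)}\log\rho)$. It remains to prove the bound with $\rho$ in place of $m$.

Suppose $\lambda\ge100\eps$. Then $\delta\ge0.98$, so $\ell\le\eps$ and $s^{(t)}\ge1-\eps$. By Fact~\ref{f:flow}, $\norm{E}_\op,\norm F_\op\le2\eps$ at all times. While $\Delta\ge\eta^2/4$, Corollary~\ref{c:weak} applies to $\A^{(t)}$ and $Z=(E,-F)$, and gives
\[
-\frac d{dt}\Delta\ge\lambda\rho^{-O(\eps/\lambda)}\Delta .
\]
Hence $\Delta\le\eta^2/4\le\eta^2e^{-2\ell}$ after time $O(\lambda^{-1}\rho^{O(\eps/\lambda)}\log\rho)$.

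Suppose $\lambda<100\eps$. By Fact~\ref{f:flow}, $2t\Delta^{(t)}\le1-s^{(t)}\le\ell$. So time $\ell e^{2\ell}/\eta^2$ suffices. By~\eqref{e:ell} this is at most $\lambda^{-1}(\rho/\delta)^{O(1)}$, and in this case a constant exponent is $O(\eps/\lambda)$.

\emph{Part (3).} We have $\norm E_\op\le\sqrt{m\Delta}$. By part~(1), there is a time $t_0=O(\lambda^{-1}\Lambda^{O(1)}\log(m\rho))$ after which $\norm E_\op\le\eta s/8$. The same argument for $F$ would introduce a dependence on $n$, so we show directly that $F$ follows $E$.

Let $N=sI-F$ be the right marginal, and let $\nu_-\le s\le\nu_+$ be its extreme eigenvalues. With $T$ the map of $\A^{(t)}$,
\[
\frac d{dt}N=2T^\dagger(E)+2(sI-N)N\qquad\text{and}\qquad-\norm E_\op N\preceq T^\dagger(E)\preceq\norm E_\op N .
\]
The functions $\nu_\pm$ are locally Lipschitz. Where they are differentiable, their derivatives are the values of the quadratic form $\frac d{dt}N$ at corresponding unit eigenvectors. So for almost every $t$,
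\[
\dot\nu_+\le2(\norm E_\op+s-\nu_+)\nu_+\qquad\text{and}\qquad\dot\nu_-\ge2(-\norm E_\op+s-\nu_-)\nu_- .
\]
Put $\xi=\nu_+/\nu_--1$. For almost every $t\ge t_0$,
\[
\dot\xi\le4\norm E_\op(1+\xi)-2\nu_+\xi\le s\,(\eta/2-\xi).
\]
Therefore $\xi(t)\le\eta/2+\xi(t_0)\exp(-e^{-\ell}(t-t_0))$.

Proposition~\ref{p:trajectory} gives $\kappa(N)\le3\Lambda^{O(1)}$. Fact~\ref{f:flow} and~\eqref{e:ell} give $\norm F_\op\le\eps+\ell\le\eps\Lambda^{O(1)}$. Hence $\xi(t_0)\le2\norm F_\op\,\kappa(N)/s\le6\eps\Lambda^{O(1)}$. After a further time $O(\Lambda^{O(1)}\log\rho)$ we have $\xi\le\eta$, and then $\norm F_\op\le\nu_+-\nu_-\le\eta s$.
\end{proof}

\subsection{Linear Convergence of the Alternating Algorithm}

Let $\A_j$ be the operator after $j$ steps, with map $T_j$ and error $\Delta_j$. Every $\A_j$ has size one. Put $C_j=T_j(I)$ for even $j$ and $C_j=T_j^\dagger(I)$ for odd $j$, so that $\tau(C_j)=1$. For $j\ge1$ the other marginal is $I$. Thus $\Delta_j=\norm{C_j-I}^2$, and
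\begin{equation}\label{e:step}
C_{j+1}=T_j(C_j^{-1})\quad(j\text{ odd}),\qquad\qquad C_{j+1}=T_j^\dagger(C_j^{-1})\quad(j\text{ even}).
\end{equation}
The spectrum of $C_1=T_0^\dagger(C_0^{-1})$ lies in $[\frac{1-\eps}{1+\eps},\frac{1+\eps}{1-\eps}]$. For $j\ge1$ the map in~\eqref{e:step} is positive and sends $I$ to $I$, so the spectrum of every $C_j$ lies in this interval. The interval is contained in $[\frac13,3]\cap[1-4\eps,1+4\eps]$.

We measure progress by $J_j=\tau(\psi(C_j))$, where $\psi(w)=(w-1)\log w$. The reason for this choice is the symmetry $\psi(w)/w=\psi(1/w)$. On $[\frac13,3]$ we have $\psi''\ge\frac49$ and $\frac12(w-1)^2\le\psi(w)\le2(w-1)^2$. So $\frac12\Delta_j\le J_j\le2\Delta_j$ for $j\ge1$, and $J_1\le32\eps^2$.

\begin{lemma}\label{l:progress}
For every $j\ge1$ there is a pair $Z$ with $\norm Z_\op\le4\eps$ and $\Var(Z)\ge\Delta_{j+1}$ such that
\[
J_j-J_{j+1}\ge\tfrac29\,\cE_{\A_j}(Z).
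\]
\end{lemma}

\begin{proof}
The two parities are symmetric, so let $j$ be odd. Take $Z=(C_{j+1}-I,\,C_j^{-1}-I)$. Then $\norm Z_\op\le4\eps$. The first component is traceless, so $\Var(Z)\ge\Delta_{j+1}$.

Choose orthonormal bases in which $C_{j+1}=\diag(f)$ and $C_j^{-1}=\diag(g)$, and form the matrix $B$ of $\A_j$ in these bases. Then
\[
\sum_bB_{ab}=\frac1m,\qquad\sum_bB_{ab}g_b=\frac{f_a}m,\qquad\sum_aB_{ab}=\frac1{ng_b}.
\]
The last identity and the symmetry of $\psi$ give $\sum_{a,b}B_{ab}\psi(g_b)=J_j$. The first two then give
\[
J_j-J_{j+1}=\sum_{a,b}B_{ab}\big(\psi(g_b)-\psi(f_a)-\psi'(f_a)(g_b-f_a)\big)\ge\frac29\sum_{a,b}B_{ab}(f_a-g_b)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sinkhorn}]
By Lemma~\ref{l:progress} and Proposition~\ref{p:trajectory}, $J_j\ge(1+\frac19\lambda\Lambda^{-O(1)})J_{j+1}$. Hence
\begin{equation}\label{e:sinkhorn}
\Delta_j\le64\eps^2\big(1+\tfrac19\lambda\Lambda^{-O(1)}\big)^{-(j-1)} .
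\end{equation}
For even $j$ the matrix $C_j$ is $m\times m$, so $\norm{C_j-I}_\op\le\sqrt{m\Delta_j}$. Once this is at most $\eta/2$, equation~\eqref{e:step} also gives $\norm{C_{j+1}-I}_\op\le\eta$. So~\eqref{e:sinkhorn} proves part~(3), and it proves part~(2) when $m\le\rho:=\eps/\eta$.

For the bound in terms of $\rho$, suppose first that $\lambda\ge100\eps$. While $J_{j+1}\ge\eta^2/2$, Corollary~\ref{c:weak} applies to the pair in Lemma~\ref{l:progress}, and gives $J_j\ge(1+\frac1{36}\lambda\rho^{-O(\eps/\lambda)})J_{j+1}$. After $O(\lambda^{-1}\rho^{O(\eps/\lambda)}\log\rho)$ steps we have $J_j\le\eta^2/2$. Since $J_j$ is non-increasing, $\Delta_j\le\eta^2$ from then on.

Suppose now that $\lambda<100\eps$. By Fact~\ref{f:cap}, step $j+1$ increases the logarithm of the capacity by
\[
-\tau(\log C_j)=\tau(C_j-I-\log C_j)\ge\tfrac1{18}\norm{C_j-I}^2 .
\]
The capacity never exceeds one, so $\sum_{j\ge1}\Delta_j\le18\ell$. Monotonicity of $J_j$ gives $\Delta_j\le72\ell/j$. By~\eqref{e:ell}, $\lambda^{-1}(\rho/\delta)^{O(1)}$ steps suffice.
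\end{proof}

\section{Tight Examples from Matrix Scaling}\label{s:tight}

For a matrix $B$, with $r_a$ and $c_b$ as in Section~\ref{ss:diagonal}, the flow is
\[
\frac d{dt}B_{ab}=2(2s-r_a-c_b)B_{ab}.
\]
A $2\times2$ example settles the threshold and the case $\eps\log m=O(\lambda)$. The remaining case uses a weighted path with two extra vertices, each attached to both ends of the path. Balancing the path shrinks every edge at these two vertices, and after that they converge slowly.

\subsection{The Threshold}\label{ss:two}

For $0<\eps\le\lambda\le1/2$, let
\[
B=\frac12\begin{pmatrix}1-\lambda&\lambda+\eps\\ \lambda-\eps&1-\lambda\end{pmatrix}.
\]
This matrix has size one and is $\eps$-nearly doubly balanced. Also $\sigma_2(2B)=\sqrt{(1-\lambda)^2+\eps^2}-\lambda\le1-\lambda$.

Along the flow the diagonal entries are constant. Let $b_1$ and $b_2$ be the upper and lower off-diagonal entries of $2B^{(t)}$, and let $z=(b_1-b_2)/2$. Then $\Delta=2z^2$, $\dot b_1=-4zb_1$ and $\dot b_2=4zb_2$. Hence $\dot z=-2z(b_1+b_2)$, and $b_1+b_2$ is non-increasing from its initial value $2\lambda$. Since $s\le1$,
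\begin{equation}\label{e:two}
\sqrt{\Delta^{(t)}}/s^{(t)}\ge\sqrt2\,\eps\,e^{-4\lambda t}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:tight}(1)]
Take $\lambda=\eps$ in the matrix above. Then $\sigma_2(2B)=1-\lambda_*(\eps)$. We have $b_2=0$ and $\dot z=-4z^2$, which gives the formula for $\Delta^{(t)}$. A $2\times2$ matrix with exactly one zero entry is never doubly balanced, so $B$ has no diagonal scaling solution. By~\cite[Lemma 4.2]{KLR}, a matrix has a diagonal scaling solution if and only if its operator has a scaling solution.
\end{proof}

\subsection{Construction}\label{ss:construction}

Let $0<\eps\le\lambda\le1/6000$, and put
\[
\alpha=600\lambda\le\frac1{10}\qquad\text{and}\qquad\theta=\frac\eps{24\alpha}\le\frac1{48}.
\]
Let $K$ be an integer such that $H:=K\theta\ge2$. The index set consists of the \emph{path} $\{-K,\dots,K\}$ and two \emph{twins} $\oplus$ and $\ominus$. Give $j$ on the path the multiplicity $N_j=2^{3K-|j|}$, and give each twin multiplicity one. Let $d=\sum_iN_i$ and $\pi_i=N_i/d$. Then $8^K\le d\le24^K$ and $\pi_{\pm K}=4^K/d$.

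Define a symmetric matrix $S$ on the index set. Up to symmetry, its nonzero off-diagonal entries are
\[
S_{j,j+1}=\alpha\min\{\pi_j,\pi_{j+1}\}\quad(-K\le j<K),\qquad S_{v,K}=S_{v,-K}=\alpha e^{-H}/d\quad(v\text{ a twin}).
\]
The diagonal is chosen so that row $i$ has sum $\pi_i$. Then $S_{ii}\ge(1-2\alpha)\pi_i$.

For vectors $x$ and $y$ on the index set, put
\[
W_{ij}=S_{ij}e^{x_i-y_j},\qquad r_i=\frac1{\pi_i}\sum_jW_{ij},\qquad c_j=\frac1{\pi_j}\sum_iW_{ij},\qquad s(W)=\sum_{i,j}W_{ij}.
\]
We identify $W$ with the $d\times d$ matrix whose $(i,j)$ block has shape $N_i\times N_j$ and constant entries $W_{ij}/(N_iN_j)$. Its normalized row and column sums are the $r_i$ and $c_j$. Its nonzero singular values, multiplied by $d$, are those of $\tilde W=(W_{ij}/\sqrt{\pi_i\pi_j})$.

The input is $W/s(W)$ at the point
\[
x_j=y_j=\theta j\ \text{ on the path},\qquad(x_\oplus,y_\oplus)=(\theta-\zeta,\theta+\zeta),\qquad(x_\ominus,y_\ominus)=(-\theta-\zeta,-\theta+\zeta).
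\]
Here $\zeta\in[0,\alpha]$ is the solution of
\[
(1-2\alpha e^{-H})e^{-2\zeta}+\alpha(1+e^{-2H})e^{-\zeta}=1 .
\]
It exists because the left-hand side lies in $[1,1+\alpha]$ at $\zeta=0$ and is at most $(1+\alpha)e^{-\alpha}$ at $\zeta=\alpha$.

Let $i\mapsto\bar i$ reflect the path and exchange the twins. This map preserves $S$ and $\pi$, and the starting point satisfies
\begin{equation}\label{e:symmetry}
y_i=-x_{\bar i},\qquad\text{and hence}\qquad c_i=r_{\bar i}.
\end{equation}

\subsection{Nearly Doubly Balanced Condition and Spectral Gap}

For $j\ne0$ on the path, let $j'$ be its neighbor closer to $0$. We need a Hardy inequality.

\begin{lemma}\label{l:hardy}
Let $D_0(f,g)=\sum_{|j|\le K}\pi_j(f_j-g_j)^2+\sum_{0<|j|\le K}\pi_j(f_j-g_{j'})^2$. Then
\[
\sum_{|j|\le K}\pi_j\big((f_j-f_0)^2+(g_j-f_0)^2\big)\le74\,D_0(f,g).
\]
\end{lemma}

\begin{proof}
For $j>0$ we have $\sqrt{\pi_j}\,|f_j-f_0|\le\sum_{i=1}^j2^{-(j-i)/2}\sqrt{\pi_i}\,|f_i-f_{i'}|$, and similarly for $j<0$. Young's convolution inequality and $(1-2^{-1/2})^{-2}\le12$ give
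\[
\sum_j\pi_j(f_j-f_0)^2\le12\sum_{j\ne0}\pi_j(f_j-f_{j'})^2\le24D_0 .
\]
The second step passes through $g_{j'}$ and uses $\sum_{j:\,j'=i}\pi_j\le\pi_i$. It follows that $\sum_j\pi_j(g_j-f_0)^2\le2D_0+48D_0$.
\end{proof}

\begin{lemma}\label{l:input}
At the starting point, $|r_i-1|,|c_i-1|\le\eps/3$ for all $i$. The input is $\eps$-nearly doubly balanced and has a $\lambda$-spectral gap.
\end{lemma}

\begin{proof}
For a twin $v$ we have $r_v=(1-2\alpha e^{-H})e^{-2\zeta}+\alpha(1+e^{-2H})e^{\pm\theta-\zeta}$. So $|r_v-1|\le2\alpha(e^\theta-1)\le4\alpha\theta$.

On the path, $r_j-1=\pi_j^{-1}\sum_iS_{ji}(e^{x_j-y_i}-1)$. The neighbors on the path contribute at most $4\alpha\theta$ in absolute value. For $j=\pm K$ the twins contribute at most $2\alpha4^{-K}e^{\theta+\alpha}\le4\alpha\theta$, because $4^{-K}\le1/K\le\theta$. Thus $|r_i-1|\le8\alpha\theta=\eps/3$ for all $i$. The same holds for $c_i$ by~\eqref{e:symmetry}, and for $s(W)$ by averaging. So the input is $\eps$-nearly doubly balanced.

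For the spectral gap, let $D(f,g)=\sum_{i,j}W_{ij}(f_i-g_j)^2$ and
\[
D_1(f,g)=\frac1d\sum_{v\text{ twin}}\big((f_v-g_{-K})^2+(f_K-g_v)^2\big).
\]
We have $W_{jj},W_{jj'}\ge\alpha\pi_j/2$ and $W_{v,-K},W_{K,v}\ge\alpha/(2d)$. Therefore $D\ge\frac\alpha2(D_0+D_1)$. Since $4/d\le\pi_K$, Lemma~\ref{l:hardy} gives
\[
\sum_{\text{all }i}\pi_i\big((f_i-f_0)^2+(g_i-f_0)^2\big)\le74D_0+(2D_1+74D_0)\le\frac{300}\alpha D=\frac D{2\lambda}.
\]
On the hyperplane $\sum_i\pi_i(f_i+g_i)=0$, the left-hand side is at least $\sum_i\pi_i(f_i^2+g_i^2)$. So on this hyperplane,
\[
2\sum_{i,j}W_{ij}f_ig_j=\sum_i\pi_i(r_if_i^2+c_ig_i^2)-D\le\Big(1+\frac\eps3-2\lambda\Big)\sum_i\pi_i(f_i^2+g_i^2).
\]
By the Courant--Fischer theorem, $\sigma_2(\tilde W)\le1+\eps/3-2\lambda\le(1-\lambda)s(W)$.
\end{proof}

\subsection{Lower Bounding the Convergence Time}

\begin{proposition}\label{p:slow}
On this input, $\sqrt{\Delta^{(t)}}/s^{(t)}\ge\eps\,d^{-602}\exp(-60\alpha e^{-H}t)$ for all $t\ge0$.
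\end{proposition}

\begin{proof}
\emph{A change of time.} Starting from the point in Section~\ref{ss:construction}, consider the system
\[
\dot x_i=1-r_i,\qquad\dot y_j=c_j-1,
\]
where dots denote derivatives in a new time variable $u$. By uniqueness of solutions, it preserves~\eqref{e:symmetry}.

The system satisfies two maximum principles. First,
\[
\pi_i\dot x_i=\sum_jS_{ij}(1-e^{x_i-y_j})\qquad\text{and}\qquad\pi_j\dot y_j=\sum_iS_{ij}(e^{x_i-y_j}-1).
\]
So the largest coordinate of $(x,y)$ cannot increase, and the smallest cannot decrease. Thus $|x_i|,|y_j|\le H$ for all $u$. Second,
\[
\pi_i\ddot x_i=\sum_jW_{ij}(\dot y_j-\dot x_i)\qquad\text{and}\qquad\pi_j\ddot y_j=\sum_iW_{ij}(\dot x_i-\dot y_j).
\]
So the same is true of $(\dot x,\dot y)$. Thus $|r_i-1|,|c_j-1|\le\eps/3$ for all $u$.

Define $u(t)$ and $\varphi(t)$ by $\frac{du}{dt}=2\varphi$ and $\frac{d\varphi}{dt}=4\varphi^2(s(W)-1)$, with $u=0$ and $\varphi=1/s(W)$ initially. Then
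\[
\frac d{dt}\log(\varphi W_{ij})=2\varphi\,(2s(W)-r_i-c_j),
\]
so $\varphi W$ is the gradient flow from our input. Its size $\varphi\,s(W)$ is at most one, so $\varphi\le2$ and $u\le4t$. The relative error does not depend on $\varphi$. Keeping only the rows of the twins, we obtain
\begin{equation}\label{e:twins}
\sqrt\Delta/s\ge\frac{|r_\oplus-r_\ominus|}{2\sqrt d}.
\end{equation}

\emph{The path converges quickly.} Let $\Psi=\sum_i\pi_i(e^{2x_i}+e^{2y_i}-2)$. By~\eqref{e:symmetry}, $\Psi=4\sum_i\pi_i\sinh^2x_i\le e^{2H}$. By~\eqref{e:scalar} with $p=1$,
\[
-\dot\Psi=2\sum_{i,j}S_{ij}(e^{x_i-y_j}-1)(e^{2x_i}-e^{2y_j})\ge2\sum_{i,j}S_{ij}(e^{x_i}-e^{y_j})^2\ge2\alpha D_0(e^x,e^y).
\]
Now use Lemma~\ref{l:hardy}, the symmetry~\eqref{e:symmetry}, and the inequality $(e^w-f_0)^2+(e^{-w}-f_0)^2\ge2\sinh^2w$. They give
\[
-\dot\Psi\ge\frac\alpha{100}\sum_{|j|\le K}4\pi_j\sinh^2x_j\ge\frac\alpha{100}\Big(\Psi-\frac{2e^{2H}}d\Big).
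\]
For $u\ge u_0:=(100/\alpha)\log d$, it follows that $\Psi\le3e^{2H}/d\le3\pi_K$. Hence $|y_{\pm K}|=|x_{\mp K}|\le1$ for $u\ge u_0$.

\emph{The twins converge slowly.} Let $X=x_\oplus-x_\ominus$, which is $2\theta$ initially. By~\eqref{e:symmetry}, the diagonal entries contribute the same amount $(1-2\alpha e^{-H})e^{x_\oplus+x_\ominus}$ to $r_\oplus$ and to $r_\ominus$. By the mean value theorem,
\[
-\dot X=r_\oplus-r_\ominus=\omega X,\qquad\text{where}\quad\omega=\alpha e^{-H}(e^{-y_K}+e^{-y_{-K}})\,e^z
\]
for some $z$ between $x_\ominus$ and $x_\oplus$. In particular $0<X\le2\theta$. From $r_\oplus\le1+\eps/3$ we get $x_\oplus+x_\ominus\le1$, and so $-H\le z\le1$. Therefore
\[
2\alpha e^{-3H}\le\omega\le6\alpha\quad\text{for all }u,\qquad\text{and}\qquad\omega\le15\alpha e^{-H}\quad\text{for }u\ge u_0 .
\]
Integrating gives $X\ge2\theta d^{-600}\exp(-15\alpha e^{-H}u)$. Since $4\alpha\theta=\eps/6$ and $u\le4t$,
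\[
r_\oplus-r_\ominus\ge\frac\eps6\,e^{-3H}d^{-600}\exp(-60\alpha e^{-H}t).
\]
The proposition follows from~\eqref{e:twins}, because $e^{3H}\le d$ and $12\sqrt d\le d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tight}(2)]
Let $M=\min\{m,\eps/\eta\}$ and $K=\lfloor(\log M)/4000\rfloor$. Recall that $\theta=\eps/(14400\lambda)$.

If $K\theta<2$, then $M^{\eps/\lambda}=O(1)$. In this case the $2\times2$ matrix of Section~\ref{ss:two} proves the claim, by~\eqref{e:two}.

If $K\theta\ge2$, use the matrix of Section~\ref{ss:construction}. We have $d^{602}\le24^{602K}\le\sqrt M$, and in particular $d\le m$. Also $e^H\ge M^{\theta/8000}$. By Proposition~\ref{p:slow}, the relative error at time $t$ is at least $\sqrt{\eps\eta}\,\exp(-60\alpha e^{-H}t)$. This exceeds $\eta$ for all
\[
t<\frac{M^{\theta/8000}}{120\alpha}\log\frac\eps\eta .
\]
As $\alpha=600\lambda$, the claim follows for a small enough constant $c$.
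\end{proof}

\end{document}
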